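# The maximal charge held by a nucleus in the relativistic Vlasov–Maxwell system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the relativistic Vlasov–Maxwell system with a fixed, spherically symmetric nucleus of charge $Z$. For solutions of any size and without symmetry, the electronic charge that stays near the nucleus is at most $2Z$ in time average. The constant is optimal: every charge $N<2Z$ is carried by a smooth steady state around a suitable spherical nucleus. If the nucleus is not spherical, there is no bound at all. The upper bound comes from the conservation law for the total momentum of particles and field, and it also holds for the Maxwell–Schrödinger system. The steady states consist of thin relativistic rings.

## 1. Introduction

Collisionless electrons moving around a fixed nucleus in their own electromagnetic field are governed by the relativistic Vlasov–Maxwell system

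$$
\begin{cases}
\partial_tf+v\cdot\nabla_xf+(E+v\times B)\cdot\nabla_pf=0,\\
\partial_tE=\operatorname{curl}B-4\pi j,\qquad \partial_tB=-\operatorname{curl}E,\\
\operatorname{div}E=4\pi(\rho-n),\qquad \operatorname{div}B=0 .
\end{cases}\tag{1.1}
$$

Here $x,p\in\mathbb R^3$, $v=p/\sqrt{1+|p|^2}$, $f\ge0$, $\rho=\int f\,dp$ and $j=\int vf\,dp$. We count electronic charge as positive. A *nucleus* is a function $0\le n\in C_c^\infty(\mathbb R^3)$ with $Z=\int n\,dx>0$. It is *spherical* if it depends only on $|x|$.

A *classical solution* is a $C^1$ solution of finite energy for which $f$ has compact support on bounded time intervals. It conserves the charge and the energy,

$$
N=\int\rho\,dx,\qquad 
\mathcal E=\iint\sqrt{1+|p|^2}\,f\,dx\,dp+\frac1{8\pi}\int(|E|^2+|B|^2)\,dx .
$$

We ask how much charge the nucleus can hold.

Let us recall what is known about this ionization problem. For quantum ground states, Lieb [9] proved $N<2Z+1$, and Nam [12] proved $N<1.22Z+3Z^{1/3}$ for fermions. Large fermionic atoms are asymptotically neutral [10], and Thomas–Fermi theory gives $N\le Z$ [11].

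Lenzmann and Lewin [8] introduced the dynamical problem, in which the state is arbitrary. For the Hartree equation they bounded the time-averaged charge near the nucleus by $4Z$, and by $2Z$ for radial solutions. Chen and Siedentop [4] obtained $4Z$ for the time-dependent Thomas–Fermi and Vlasov–Poisson atoms. These results are electrostatic, and their constants were not shown to be optimal.

For (1.1) without a nucleus, classical solutions were studied in [7], and their global existence is the subject of the recent preprint [14]. Glassey and Strauss [6] derived local decay from the momentum law. Steady states built from the integrals of motion were constructed in [1, 15].

We know of no earlier dynamical ionization bound that includes the Maxwell field. The proofs in [4, 8] symmetrize the Coulomb force between two particles, and this step is unavailable for retarded and magnetic forces. There is also a physical obstruction. The magnetic attraction inside a fast beam almost cancels its electric repulsion, as Bennett [2] and Budker [3] observed. Theorem 1.3 below shows that this effect can destroy every bound.

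We now describe the proofs. For the upper bound, we write the Lorentz force in conservation form by means of the Maxwell stress tensor. This tensor has no sign. However, its pairing with the gradient of $b(|x|)x/|x|$ is nonnegative when $0\le b'(r)\le 2b(r)/r$, and the weight of [8] satisfies this condition. Gauss's law then extracts a repulsion $N^2/2$, which competes with the nuclear attraction $ZN$.

Near-equality suggests a uniformly charged thin sphere. Such a sphere cannot simply be at rest, because its outer side feels the full charge $N$. We therefore replace it by many thin rings moving at almost the speed of light, with neighbours in opposite directions. The singular electric and magnetic self-forces of each ring cancel. The currents cancel on average. Every electron then feels an outward force close to $N/2$.

The tangential force has to be balanced by the centrifugal force, which points toward the equator and vanishes there. This dictates the choice of the surface density, and it requires a quadrature error that also vanishes at the equator. Finally, Schauder's theorem turns the rings into a smooth solution. Their angular momenta are adjusted inside the fixed point map so that the rings stay in place.

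In what follows, $c$ and $C$ are positive constants that may change from line to line, $r=|x|$ and $\hat x=x/r$. We put

$$
w(r)=\frac1{1+r^2/R^2},\qquad N_R(t)=\int w(|x|)\rho(x,t)\,dx .
$$

**Theorem 1.1 (Upper bound).** *Let the nucleus be spherical. Every classical solution of (1.1) on $[0,T]$ satisfies, for all $R>0$,*

$$
\frac1T\int_0^TN_R(t)\,dt\le 2Z+\frac{2R^2\mathcal E}{ZT}.\tag{1.2}
$$

*If the solution is global, then for every compact set $\mathcal K$,*

$$
\limsup_{T\to\infty}\frac1T\int_0^T\!\!\int_{\mathcal K}\rho\,dx\,dt\le2Z.\tag{1.3}
$$

*If it is steady or time-periodic, then $N<2Z$.*

**Theorem 1.2 (Optimality).** *Let $0<N<2Z$. There are a spherical nucleus of charge $Z$ and a smooth steady classical solution of (1.1) with electronic charge $N$.*

**Theorem 1.3 (Non-spherical nuclei).** *Let $N,Z>0$ be arbitrary. There are an axisymmetric nucleus of charge $Z$ and a smooth steady classical solution of (1.1) with electronic charge $N$.*

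In the Maxwell–Schrödinger system, the first line of (1.1) is replaced by

$$
i\partial_t\psi=-\tfrac12\nabla_{\mathbf A}^2\psi+U\psi,\qquad \rho=|\psi|^2,\qquad j=\operatorname{Im}(\bar\psi\nabla_{\mathbf A}\psi),
$$

where $\nabla_{\mathbf A}=\nabla-i\mathbf A$, $E=-\nabla U-\partial_t\mathbf A$ and $B=\operatorname{curl}\mathbf A$.

**Theorem 1.4 (Quantum upper bound).** *Let the nucleus be spherical. Then (1.3) holds for every smooth global Maxwell–Schrödinger solution with $\psi,\nabla_{\mathbf A}\psi,E,B\in L^\infty(0,\infty;L^2)$.*

**Corollary 1.5.** *A charge $N>0$ is carried by a steady or time-periodic classical solution of (1.1), for some spherical nucleus of charge $Z$, if and only if $N<2Z$.*

**Remark 1.1.** A spherically symmetric steady state has $B=0$ and $N\le Z$. Indeed, if $N>Z$, an electron at the outer radius of the support has $x\cdot p=0$ and $\frac{d}{dt}(x\cdot p)>0$, so it leaves the support. The states in Theorem 1.2 with $N>Z$ must therefore break spherical symmetry.

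**Remark 1.2.** The constant $2$ is optimal within the class of spherical nuclei. Our nucleus is a thin shell depending on $N$. We do not determine the best constant for a prescribed nucleus or for the quantum model, and we do not claim that the steady states are stable. Estimate (1.2) holds on any interval of classical existence; global existence is not proved here.

Section 2 rewrites (1.1) in the two forms that we need. Section 3 proves the upper bounds. Section 4 constructs steady states near given circles and proves Theorem 1.3. Section 5 proves Theorem 1.2. Two auxiliary lemmas are in the Appendix.

## 2. Reformulation of the problem

### 2.1. Conservation form

Let $n$ be spherical, and put $Z(r)=\int_{|x|<r}n\,dx\le Z$. The electric field of the electrons is $F=E+Z(r)\hat x/r^2$. The pair $(F,B)$ solves Maxwell's equations with sources $(\rho,j)$. Set

$$
g=\int pf\,dp+\frac{F\times B}{4\pi},\qquad \mathbb S=\int p\otimes v\,f\,dp,
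$$

$$
\mathbb T=\frac1{4\pi}\Big(\frac{|F|^2+|B|^2}{2}\,\mathrm{Id}-F\otimes F-B\otimes B\Big).
$$

Maxwell's equations give

$$
\partial_t\frac{F\times B}{4\pi}+\operatorname{div}\mathbb T=-\rho F-j\times B .
$$

Adding the first moment of the Vlasov equation, we get

$$
\partial_tg+\operatorname{div}(\mathbb S+\mathbb T)=-\rho\,\frac{Z(r)}{r^2}\,\hat x.\tag{2.1}
$$

### 2.2. Axisymmetric steady states

It is convenient to allow a rest mass $m>0$, so that $v=p/\sqrt{m^2+|p|^2}$. If $(f,E,B,n)$ is a steady state with mass $m$ and $\lambda>0$, then

$$
\frac{m^2}{\lambda^2}f\Big(\frac x\lambda,mp\Big),\qquad 
\frac1{\lambda m}(E,B)\Big(\frac x\lambda\Big),\qquad 
\frac1{\lambda^2m}n\Big(\frac x\lambda\Big)\tag{2.2}
$$

is a steady state with mass $1$. Both total charges are multiplied by $\lambda/m$. It is therefore enough to realize the ratio $N/Z$ for some $m$.

Let $(\varpi,\varphi,z)$ be cylindrical coordinates. We regard axisymmetric functions as functions of $y=(\varpi,z)$ in the half-plane $\Pi=\{\varpi>0\}$. Write $\langle\cdot\rangle$ for the average over $\varphi$, and define

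$$
d^2=|y-y'|^2+2\varpi\varpi'(1-\cos\varphi),
$$

$$
G(y,y')=\langle d^{-1}\rangle,\qquad M(y,y')=\langle d^{-1}\cos\varphi\rangle,\qquad K_\pm=G\mp M.
$$

A kernel acts on an axisymmetric density by $G\rho(y)=\int_{\mathbb R^3}G(y,y')\rho(x')\,dx'$.

For a current $j=Je_\varphi$, the steady Maxwell equations are solved by

$$
E=-\nabla U,\qquad B=\operatorname{curl}(Ae_\varphi),\qquad U=G(\rho-n),\qquad A=MJ.\tag{2.3}
$$

The quantities

$$
e=\sqrt{m^2+|p|^2}+U,\qquad L=\varpi(p_\varphi+A)\tag{2.4}
$$

are constant along characteristics. Hence any $f$ that is locally a smooth function of $(e,L)$ solves the steady Vlasov equation. We write $p_\perp=(p_\varpi,p_z)$.

## 3. The upper bound

Let $b=r^2w$ and $X=b\hat x$. Then $X\in C^1$, $\nabla X$ is bounded, and

$$
0\le b\le R^2,\qquad b'\ge0,\qquad \frac{2b}r-b'=-r^2w'\ge0.
$$

Subscripts $r$ and $\tau$ denote radial and tangential components.

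**Lemma 3.1.** *If $F,B\in C^1\cap L^2$ and $\operatorname{div}F=4\pi\rho$ with $\rho\in L^1$, then*

$$
\int\nabla X:\mathbb T\,dx\ge\frac12N_R^2 .
$$

*Proof.* Since $\nabla X=b'\hat x\otimes\hat x+\frac br(\mathrm{Id}-\hat x\otimes\hat x)$, we have

$$
8\pi\,\nabla X:\mathbb T=b'(|F_\tau|^2+|B_\tau|^2)+\Big(\frac{2b}r-b'\Big)(F_r^2+B_r^2)\ge-r^2w'F_r^2 .
$$

Let $Q(r)=\int_{|x|<r}\rho\,dx$. Gauss's law and the Cauchy–Schwarz inequality give

$$
r^2\int_{|x|=r}F_r^2\,dS\ge4\pi Q(r)^2 .
$$

The measure $-w'\,dr$ has mass one, and $\int_0^\infty(-w')Q\,dr=N_R$. Therefore

$$
\int\nabla X:\mathbb T\,dx\ge\frac12\int_0^\infty(-w')Q^2\,dr\ge\frac12N_R^2.\qquad\square
$$

**Proof of Theorem 1.1.** Test (2.1) with $X$. A cutoff at infinity justifies this, because $g,\mathbb S,\mathbb T$ are bounded in $L^1$. Lemma 3.1 gives

$$
\Big[\int X\cdot g\,dx\Big]_0^T\ge\int_0^T\Big(\int\nabla X:\mathbb S\,dx+\frac12N_R^2-ZN_R\Big)dt.\tag{3.1}
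$$

Both $\nabla X$ and $\mathbb S$ are nonnegative symmetric matrices, so $\nabla X:\mathbb S\ge0$. Moreover $X\cdot(F\times B)=X\cdot(E\times B)$, so $|\int X\cdot g\,dx|\le R^2\mathcal E$.

By Jensen's inequality, the time average $\bar N$ of $N_R$ satisfies

$$
\bar N(\bar N-2Z)\le4R^2\mathcal E/T.
$$

This proves (1.2). Letting $T\to\infty$ and then $R\to\infty$ proves (1.3).

For a periodic solution, take $T$ to be a period, so that the left side of (3.1) vanishes. Letting $R\to\infty$ gives

$$
ZN-\frac12N^2\ge\frac1T\int_0^T\!\!\iint|x|\,(p\cdot v)\,f\,dx\,dp\,dt .
$$

The right side is positive unless $f=0$. Hence $N<2Z$. $\square$

**Proof of Theorem 1.4.** The momentum law (2.1) now holds with

$$
g=j+\frac{F\times B}{4\pi},\qquad 
\mathbb S=\operatorname{Re}\big(\overline{\nabla_{\mathbf A}\psi}\otimes\nabla_{\mathbf A}\psi\big)-\frac14\Delta\rho\,\mathrm{Id}.
$$

We have $\Delta\operatorname{div}X=b'''+4b''/r$. Moving the Laplacian onto $X$ and completing a square, as in [8], we obtain

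$$
\int\nabla X:\mathbb S=\int\Big(b'\Big|(\nabla_{\mathbf A}\psi)_r+\frac\psi r\Big|^2+\frac br|(\nabla_{\mathbf A}\psi)_\tau|^2-\frac14b'''\rho\Big)dx\ge-\frac{CN}R .
$$

Inequality (3.1) still holds, and its left side is $O(R^2)$. Let $T\to\infty$ and then $R\to\infty$. $\square$

## 4. Steady states near given circles

Consider the following data, depending on a parameter $a\to0$:

- finitely many points $y_k$ in a fixed compact subset of $\Pi$, at mutual distances at least $a^{1/4}/2$;
- signs $s_k=\pm1$ and charges $q_k>0$, with $\sum q_k\le C$ and $\max_k q_k|\log a|\to0$;
- an axisymmetric nucleus $n$, with potential $V=-Gn$;
- a number $\delta\in[a^2,a^{1/2}]$.

Let $\Omega_k$ be the solid torus $\{|y-y_k|\le a\}$. A family $(\rho_k)$ of axisymmetric functions is *admissible* if

$$
\operatorname{supp}\rho_k\subset\Omega_k,\qquad 0\le\rho_k\le q_ka^{-5},\qquad\int\rho_k\,dx=q_k .
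$$

Splitting the integral at $|y-y'|=a^3$ gives, for bounded $y$,

$$
\int\big(1+\big|\log|y-y'|\big|\big)\rho_k(x')\,dx'\le Cq_k|\log a|.\tag{4.1}
$$

Given an admissible family and numbers $P_k$, put

$$
W_k=\sum_iK_{s_is_k}\rho_i,\qquad H_k=V+W_k+\frac{P_k}{\varpi}.
$$

Thus $H_k$ is the effective potential of the $k$th ring when all rings move at the speed of light. All constants and $o$-terms below are uniform in $k$ and in the admissible family.

**Proposition 4.1.** *Suppose that the numbers $P_k$ can be chosen as $L^2$-continuous functions of the admissible family, in such a way that*

$$
c\le P_k\le C,\qquad \sum_is_iM\rho_i=o(1)\quad\text{on }\Omega_k,\tag{4.2}
$$

*and, for some fixed $c_0>0$,*

$$
H_k-H_k(y_k)\ 
\begin{cases}
\ge-o(\delta)&\text{on }\Omega_k,\\
\ge c_0\delta&\text{on }\partial\Omega_k,\\
\le o(\delta)&\text{for }|y-y_k|\le a^{9/4}.
\end{cases}\tag{4.3}
$$

*Then, for small $a$, there is a smooth steady classical solution with rest mass $m=a^2$, nucleus $n$ and electronic charge $\sum q_k$.*

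*Proof.* **Step 1: the unknowns.** Let $\mathcal C$ be the set of axisymmetric families $(\rho_k,u_k)$ such that $(\rho_k)$ is admissible and $0\le u_k\le C_0\delta\rho_k$. The constant $C_0$ is fixed in Step 2. The set $\mathcal C$ is nonempty, closed, bounded and convex in $L^2$.

The current of the $k$th ring will be $s_k(\rho_k-u_k)e_\varphi$. Accordingly, define

$$
U=V+\sum_iG\rho_i,\qquad D=\sum_is_iMu_i,\qquad A=\sum_is_iM\rho_i-D .
$$

Then

$$
U-s_kA=V+W_k+s_kD.\tag{4.4}
$$

By (4.1) and Lemma 6.1, $|D|\le CC_0\delta|\log a|=o(1)$ on the tori. Hence $A=o(1)$ there.

On $\Omega_k$, the term $Mu_k$ is at most $CC_0\delta q_k|\log a|$. The remaining terms of $D$ have total gradient at most $CC_0\delta a^{-1/4}$. It follows that

$$
D-D(y_k)=o(\delta)\quad\text{on }\Omega_k.\tag{4.5}
$$

**Step 2: the distribution function.** Define $e$ and $L$ by (2.4). Suppose that $x\in\Omega_k$ and $|s_kL-P_k|\le a^3$. Then, for small $a$,

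$$
s_kp_\varphi=\frac{P_k}\varpi-s_kA+O(a^3)\in[c_1,C_1],
$$

where $c_1$ and $C_1$ do not depend on $C_0$. We fix $C_0=c_0/c_1$.

Put

$$
\kappa=\sqrt{m^2+|p|^2}-|p_\varphi|\ge0,\qquad e_k=H_k(y_k)+s_kD(y_k).
$$

By (4.4) and (4.5),

$$
e-e_k=\kappa+H_k-H_k(y_k)+o(\delta).\tag{4.6}
$$

Choose a smooth function $\chi:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Set

$$
h_k=\mathbf 1_{\Omega_k}(x)\,\chi\Big(\frac{2(e-e_k)}{c_0\delta}\Big)\chi\Big(\frac{s_kL-P_k}{a^3}\Big).
$$

By (4.3) and (4.6), $h_k$ vanishes near $\partial\Omega_k$, and $\kappa\le c_0\delta$ on its support. There we have

$$
|p_\perp|^2\le\kappa(\kappa+2|p_\varphi|)\le C\delta,\qquad 
0\le1-s_kv_\varphi=\frac{\kappa}{\sqrt{m^2+|p|^2}}\le C_0\delta.\tag{4.7}
$$

In particular, $\int h_k\,dp\le C\delta a^3$.

In the other direction, $\kappa\le(m^2+|p_\perp|^2)/(2c_1)$ and $m^2=o(\delta)$. Hence, for a small constant $c$, we have $h_k=1$ whenever

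$$
|y-y_k|\le a^{9/4},\qquad |p_\perp|^2\le c\delta,\qquad |s_kL-P_k|\le a^3/2 .
$$

This gives

$$
\iint h_k\,dx\,dp\ge c\,\delta a^3a^{9/2}.\tag{4.8}
$$

Now define

$$
f_k=\frac{q_kh_k}{\iint h_k\,dx\,dp},\qquad\tilde\rho_k=\int f_k\,dp,\qquad\tilde u_k=\int(1-s_kv_\varphi)f_k\,dp .
$$

Then $\tilde\rho_k\le Cq_ka^{-9/2}\le q_ka^{-5}$. Together with (4.7), this shows that $(\tilde\rho_k,\tilde u_k)\in\mathcal C$.

**Step 3: the fixed point.** Fix a small $a$. The operators $G$ and $M$ are compact from $L^2$ of the tori to the continuous functions on the tori. Thus $(U,A,P_k,e_k)$ depends continuously on the element of $\mathcal C$ and ranges over a precompact set, with the supremum norm on $U$ and $A$.

By (4.7) and (4.8), the family $(\tilde\rho_k,\tilde u_k)$ is a continuous function of these parameters on the closure of that set. The map from $\mathcal C$ to itself is therefore continuous and compact. Schauder's theorem gives a fixed point.

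At the fixed point, let $f=\sum f_k$. This function is even in $p_\perp$, so its current is $\sum s_k(\rho_k-u_k)e_\varphi$. Hence $U$ and $A$ are its potentials (2.3).

The sources are bounded, so the potentials are $C^{1,1/2}$. The same is true of $f$, because $f_k$ vanishes near $\partial\Omega_k$. Iterating elliptic regularity shows that all these functions are smooth. Finally, $f$ has compact support and is locally a smooth function of $(e,L)$. It is therefore a steady classical solution. $\square$

**Proof of Theorem 1.3.** Take one ring, with

$$
y_0=(1,0),\qquad s_0=1,\qquad P_0=1,\qquad\delta=a^{1/2},\qquad q_0=\delta N/Z.
$$

Let $\zeta\ge0$ be a smooth radial function on $\mathbb R^2$ with integral one, supported in the unit disc. Set

$$
n=\frac{\delta}{2\pi\varpi a^2}\,\zeta\Big(\frac{y-y_0}a\Big),
$$

so that $\int n\,dx=\delta$. Condition (4.2) follows from (4.1).

By Lemma 6.1, the oscillation of $W_0+1/\varpi$ on $\Omega_0$ is $O(a)=o(\delta)$. The expansion of $G$ in the same lemma then gives

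$$
H_0(y)-H_0(y_0)=\delta\Big(\Gamma\Big(\frac{y-y_0}a\Big)-\Gamma(0)\Big)+o(\delta),\qquad\Gamma=\frac1\pi\log|\cdot|*\zeta .
$$

The function $\Gamma$ is smooth, radial and subharmonic, so it is nondecreasing in the radius. It is negative at $0$ and vanishes on the unit circle. Hence (4.3) holds. Proposition 4.1 and the scaling (2.2) finish the proof. $\square$

## 5. Optimality of the constant two

Fix $0<N<2Z$, and use polar coordinates $y=(r\sin\theta,r\cos\theta)$. On the unit sphere we write the kernels as functions of $(\theta,\theta')$.

### 5.1. The surface density

Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[2,\infty)$. For $0<\varepsilon<1/8$, place the density

$$
\sigma(\theta)=\sigma_0\,\eta(\varepsilon^{-1}\sin\theta)
$$

on the unit sphere, where $\sigma_0$ is chosen to make the total charge $N$. Let $\Phi(\theta)$ be its Coulomb potential on the sphere. Put

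$$
I=\{\theta\in(0,\pi):\sin\theta\ge\varepsilon\},\qquad\mu(\theta)=\tan\theta\,\Phi'(\theta).
$$

By symmetry $\Phi'(\pi/2)=0$, so $\mu$ extends continuously to the equator.

**Lemma 5.1.** *On $I$ we have $|\Phi-N|\le C\varepsilon$ and $0<c_\varepsilon\le\mu\le C\varepsilon$, where $C$ is independent of $\varepsilon$.*

*Proof.* The function $\sigma_0-\sigma$ is supported in the two caps $\{\sin\theta\le2\varepsilon\}$, and $4\pi\sigma_0=N+O(\varepsilon^2)$. A unit density on these caps has potential at most $C\varepsilon^2/(\varepsilon+\sin\theta)$. This proves the estimate for $\Phi$. Since the caps have area $O(\varepsilon^2)$, we also have $|\Phi''|\le C\varepsilon^2$ where $\sin\theta\ge1/2$.

The Coulomb potential commutes with rotations. Differentiating along a rotation about a horizontal axis gives

$$
\Phi'(\theta)=\int_{S^2}\sigma'(\theta')M(\theta,\theta')\,dS' .
$$

As $|\sigma'|\le C/\varepsilon$, we obtain $|\Phi'|\le C\varepsilon/\sin\theta$. This bounds $\mu$ where $\sin\theta\le1/2$. The bound on $\Phi''$ covers the rest.

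For the lower bound we may assume $\theta<\pi/2$. Then

$$
\Phi'(\theta)=\int_{\theta'<\pi/2}\sigma'(\theta')\big[M(\theta,\theta')-M(\theta,\pi-\theta')\big]\,dS' .
$$

Here $\sigma'\ge0$. By Lemma 6.1(ii), the bracket is at least $c_\varepsilon\cos\theta\cos\theta'$ on the support of $\sigma'$. Thus $\Phi'\ge c_\varepsilon\cos\theta$ on this half of $I$. $\square$

Since $N/2<Z$, we can fix $\varepsilon$ so small that

$$
c\le\tfrac12\Phi+\mu\le Z-c\quad\text{on }I.\tag{5.1}
$$

From now on, constants may depend on $\varepsilon$.

### 5.2. Counter-rotating rings

Let $\omega=2\pi\sigma\sin\theta$, extended by zero outside $(0,\pi)$. For $\ell\to0$ and $k\in\mathbb Z$, set

$$
\theta_k=\frac\pi2+\Big(k+\frac12\Big)\ell,\qquad y_k=(\sin\theta_k,\cos\theta_k),
$$

$$
s_k=(-1)^k,\qquad q_k=\nu_\ell\,\ell\,\omega(\theta_k).
$$

The factor $\nu_\ell\to1$ is chosen so that $\sum q_k=N$. We keep only the indices with $q_k>0$. For these, $\theta_k\in I$ and $|\cos\theta_k|\ge\ell/4$.

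Define the potential of the infinitely thin rings by

$$
W_k^0(y)=\sum_iq_iK_{s_is_k}(y,y_i).
$$

The term $i=k$ involves $K_+$, which is $C^1$ across the diagonal.

**Lemma 5.2.** *As $\ell\to0$, uniformly in $k$,*

$$
W_k^0(y_k)=\Phi(\theta_k)+o(1),\qquad\sum_{i\ne k}s_iq_iM(y_k,y_i)=o(1),\tag{5.2}
$$

$$
\tan\theta_k\,\partial_\theta W_k^0(y_k)=\mu(\theta_k)+o(1).\tag{5.3}
$$

*Proof.* Apply Lemma 6.2 separately to the terms with $i-k$ even and with $i-k$ odd. Since $K_++K_-=2G$, this gives (5.2).

For (5.3), define on $I$ the function

$$
\Sigma_\ell(\theta)=\ell\sum_{i\in\mathbb Z}\omega(\theta+i\ell)\,\partial_1K_{(-1)^i}(\theta,\theta+i\ell),
$$

where $\partial_1$ acts on the first angle. Then $\partial_\theta W_k^0(y_k)=\nu_\ell\Sigma_\ell(\theta_k)$. The term $i=0$ is $O(\ell)$ in $C^1(I)$.

By Lemma 6.1(i),

$$
\omega(\theta+t)\,\partial_1K_\pm(\theta,\theta+t)=\frac{A_1}t+A_2\log|t|+A_3,
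$$

where the $A_i$ are smooth functions of $(\theta,t)$. Let $h_\pm(\theta,t)$ be the part of this expression that is even in $t$. The even part of $A_1/t$ is smooth. Hence both $h_\pm$ and $\partial_\theta h_\pm$ satisfy the assumptions of Lemma 6.2.

Pairing the terms $i$ and $-i$, we conclude that

$$
\Sigma_\ell\longrightarrow\frac12\int(h_++h_-)\,dt=\mathrm{p.v.}\!\int\omega(\theta')\,\partial_1G(\theta,\theta')\,d\theta'=\Phi'\qquad\text{in }C^1(I).
$$

Both $\Sigma_\ell$ and $\Phi'$ vanish at $\pi/2$ by reflection symmetry. Therefore

$$
|\Sigma_\ell(\theta)-\Phi'(\theta)|\le o(1)\,|\cos\theta|,
$$

which proves (5.3). $\square$

### 5.3. Proof of Theorem 1.2

Take $a=\ell^4$ and $\delta=a^2$. Let $n$ be a spherical nucleus of charge $Z$ supported in $\{1-a^3\le r\le1\}$. Its potential is uniformly Lipschitz, and

$$
V=-\frac Z{\max(r,1)}+O(a^3).\tag{5.4}
$$

The data satisfy the standing assumptions of Section 4. It remains to verify (4.2) and (4.3).

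**Step 1: comparison with thin rings.** Let $(\rho_i)$ be admissible, and let $|y-y_k|\le2a$. Suppose first that $i\ne k$. By Lemma 6.1, for $0\le\alpha\le2$,

$$
\big|\nabla^\alpha K_\pm\rho_i(y)-q_i\nabla_y^\alpha K_\pm(y_k,y_i)\big|\le Cq_ia\ell^{-1-\alpha}=Cq_i\ell^{3-\alpha}.\tag{5.5}
$$

The same estimate holds for $M$.

For $i=k$, estimate (4.1) shows that $M\rho_k$, and the derivatives of $K_+\rho_k$ up to order two, are $O(\ell|\log\ell|)$. Since $K_+\in C^{1,1/2}$, we also have

$$
\nabla K_+\rho_k(y)=q_k\nabla_yK_+(y_k,y_k)+O(\ell^3).
$$

Consequently

$$
\nabla W_k(y)=\nabla W_k^0(y_k)+O(\ell^2).\tag{5.6}
$$

These bounds and (5.2) give the second condition in (4.2).

**Step 2: the angular momenta.** Define

$$
P_k=\sin\theta_k\tan\theta_k\,\partial_\theta W_k(y_k),\qquad Y_k=W_k+\frac{P_k}\varpi .
$$

The number $P_k$ is a bounded linear functional of $(\rho_i)$, and it is chosen so that $\partial_\theta Y_k(y_k)=0$. By (5.3), (5.6) and $|\cos\theta_k|\ge\ell/4$,

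$$
\frac{P_k}{\sin\theta_k}=\mu(\theta_k)+o(1).\tag{5.7}
$$

Lemma 5.1 now gives $c\le P_k\le C$. This completes (4.2).

**Step 3: radial confinement.** Lemma 6.1(iii) gives $\partial_rW_k^0(y_k)=-\frac12W_k^0(y_k)$. Thus (5.2), (5.6) and (5.7) imply

$$
-\partial_rY_k=\tfrac12\Phi(\theta_k)+\mu(\theta_k)+o(1)\qquad\text{for }|y-y_k|\le2a .
$$

By (5.1), the function $Y_k-Z/\max(r,1)$ has radial derivative at most $-c$ for $r<1$, and at least $c$ for $r>1$. Using (5.4), we obtain on $\Omega_k$

$$
H_k(r,\theta)-H_k(1,\theta)\ge c|r-1|-Ca^3.\tag{5.8}
$$

The gradient of $H_k$ is also uniformly bounded on $\Omega_k$.

**Step 4: tangential confinement.** Let $\mathcal L=\partial_\theta^2+\cot\theta\,\partial_\theta$, acting at $r=1$. By Lemma 6.1(iii) and (5.2),

$$
\sum_{i\ne k}q_i\,\mathcal LK_{s_is_k}(y_k,y_i)\ge-\frac{s_k}{\sin^2\theta_k}\sum_{i\ne k}s_iq_iM(y_k,y_i)=o(1).
$$

Step 1 then shows that $\mathcal LW_k\ge-o(1)$ for $|\theta-\theta_k|\le2a$.

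Since $\mathcal L(1/\sin\theta)=1/\sin^3\theta$ and $P_k\ge c$, we have $\mathcal LY_k\ge c$ on this arc. Integrate twice from $\theta_k$, where $\partial_\theta Y_k=0$. As $V$ is radial, this gives

$$
H_k(1,\theta)-H_k(y_k)\ge c(\theta-\theta_k)^2.\tag{5.9}
$$

Combining (5.8), (5.9) and the gradient bound, we find

$$
c|y-y_k|^2-Ca^3\le H_k(y)-H_k(y_k)\le C|y-y_k|\qquad\text{on }\Omega_k .
$$

This is (4.3) with $\delta=a^2$. Proposition 4.1 gives a smooth steady state with electronic charge $N$ and a spherical nucleus of charge $Z$. The scaling (2.2) with $\lambda=m$ restores unit mass and preserves both charges. $\square$

Corollary 1.5 follows from Theorems 1.1 and 1.2.

## 6. Appendix

**Lemma 6.1.** *The kernels of Section 2.2 have the following properties.*

*(i) There are smooth functions $\alpha_1,\alpha_2,\beta_1,\beta_2$ on $\Pi\times\Pi$, with $\alpha_1(y,y)=-1/(\pi\varpi)$, such that*

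$$
G=\alpha_1\log|y-y'|+\beta_1,\qquad K_+=\alpha_2|y-y'|^2\log|y-y'|+\beta_2 .
$$

*In particular, $K_+\in C^{1,1/2}$ on compact sets. On such sets, for $l\ge1$,*

$$
|G|+|M|+|\nabla^2K_+|\le C\big(1+\big|\log|y-y'|\big|\big),\qquad|\nabla^lG|+|\nabla^lM|\le C_l|y-y'|^{-l}.
$$

*(ii) We have $0<M\le G$. As a function of $(z-z')^2$, the kernel $M$ has derivative at most $-c$ on compact subsets of $\Pi\times\Pi$, off the diagonal.*

*(iii) For $r=r'=1$ and $\theta\ne\theta'$,*

$$
\partial_rK_\pm=-\tfrac12K_\pm,\qquad\mathcal LK_\pm\ge\mp\frac M{\sin^2\theta}.
$$

*The first identity extends to the diagonal for $K_+$.*

*Proof.* (i) Put $d_+^2=|y-y'|^2+4\varpi\varpi'$, $k'=|y-y'|/d_+$ and $k^2=1-k'^2$. In terms of the complete elliptic integrals $\mathbf K$ and $\mathbf E$,

$$
G=\frac{2\mathbf K(k)}{\pi d_+},\qquad K_+=\frac{4\big(\mathbf E(k)-k'^2\mathbf K(k)\big)}{\pi d_+k^2}.
$$

By [13, §19.12], we have

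$$
\mathbf K=a_1\log k'+b_1,\qquad \mathbf E=k'^2a_2\log k'+b_2,
$$

where $a_i,b_i$ are analytic functions of $k'^2$ for $|k'|<1$, and $a_1(0)=-1$. This proves the two expansions. The bounds follow, since $M=G-K_+$.

(ii) Integration by parts in $\varphi$ gives

$$
M=\varpi\varpi'\langle d^{-3}\sin^2\varphi\rangle>0 .
$$

Differentiating in $(z-z')^2$ gives $-\frac32\varpi\varpi'\langle d^{-5}\sin^2\varphi\rangle$, which is at most $-c$ on compact sets. The inequality $M\le G$ is immediate from the definitions.

(iii) For distinct points on the unit sphere, $d=|x-x'|$ satisfies

$$
\partial_rd^{-1}=-\tfrac12d^{-1},\qquad\Delta_{S^2}d^{-1}=d^{-3}+\tfrac14d^{-1}.
$$

The first formula gives the radial identity. Taking the angular modes zero and one in the second formula gives

$$
\mathcal LK_\pm=\big\langle(1\mp\cos\varphi)(d^{-3}+\tfrac14d^{-1})\big\rangle\mp\frac M{\sin^2\theta}.
$$

The average on the right is nonnegative. $\square$

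**Lemma 6.2.** *Let $h(\theta,t)$ be continuous on $I\times(\mathbb R\setminus\{0\})$, vanish for $|t|\ge\pi$, and satisfy $|h|\le C(1+|\log|t||)$. Then*

$$
2\ell\sum_{i\text{ odd}}h(\theta,i\ell)\qquad\text{and}\qquad2\ell\sum_{i\text{ even},\ i\ne0}h(\theta,i\ell)
$$

*both converge to $\int h(\theta,t)\,dt$ as $\ell\to0$, uniformly on $I$.*

*Proof.* For small $\gamma$, the region $|t|\le\gamma$ contributes $O(\gamma|\log\gamma|)$ to each sum and to the integral. On $|t|\ge\gamma$ the function $h$ is uniformly continuous, so the Riemann sums converge uniformly. Let $\ell\to0$ and then $\gamma\to0$. $\square$
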